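# Testing for treatment effect in covariate-adaptive randomized trials with partially adjusted generalized linear models: a classification and exact worst-case sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ma, Qin and Hu found the null distribution of the Wald test for treatment effect under covariate-adaptive randomization when the working generalized linear model contains no covariates. We allow the working model to contain any set of covariates, and treat the Wald, score and likelihood ratio tests together. We determine all models whose asymptotic size stays at or below the nominal level whichever covariates are omitted. Two conditions are necessary and sufficient: a concavity condition on the variance function, and a condition on the link that has no counterpart in the unadjusted analysis. Among canonical links under stratified randomization, only linear and Poisson regression qualify. For binary responses, each test has exactly one qualifying link on the real line. For models with a concave log-likelihood, we also give the exact worst-case size. Logistic regression, which is conservative under stratified randomization when unadjusted, can have size arbitrarily close to one when one of two independent covariates is omitted.

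## 1 Introduction

Many clinical trials assign treatments by stratified permuted blocks or by Pocock and Simon's minimization, so that prognostic factors are balanced between the arms. The analysis often uses a generalized linear model that leaves out some of these factors, together with the standard errors that the model supplies. Whether the resulting test keeps its nominal level is therefore a practical question.

The answer is known when all covariates are left out. Gail [1] studied perfectly balanced trials. Li et al. [2] derived the limiting distribution of the unadjusted Wald statistic for a large class of designs, and Zhai and Hu [3] extended it to multi-arm trials. Under stratified randomization, the unadjusted test is conservative for binary responses, valid for Poisson responses and anti-conservative for exponential responses. The link function plays no part in these conclusions.

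Less is known when the model keeps some covariates and omits others. Under complete randomization, Gail, Tan and Piantadosi [4] showed that omitted covariates inflate the size of many model-based score tests, while describing logistic regression as robust. Tests with corrected variances are available [4–6], and model-based variances are known to be robust in the analysis of covariance with equal allocation [7]. To our knowledge, the models whose usual tests are safe under every partial adjustment have not been identified, nor has the largest possible size for the other models.

This paper answers both questions. Theorem 1 extends the limit theorems of [2] to arbitrary working covariates. Its proof combines the conditioning argument of [2] with the standard theory of misspecified likelihoods [8, 9], and related limits for stratified designs appear in [6]. The main contributions are the classification in Theorem 2, the exact worst-case size in Theorem 3, and the sharp result for logistic regression in Theorem 4.

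Section 2 gives the framework and the main results, and Section 3 applies them to common models. Section 4 gives the classification when the dispersion is estimated. Section 5 records an adjusted test, Section 6 evaluates the worst-case sizes, and Section 7 concludes. Proofs are in the Appendix.

## 2 Tests under Generalized Linear Models with Partial Adjustment

### 2.1 Framework and Notations

Patient $i$ has covariates $X_i$, which may be discrete or continuous, an assignment $T_i\in\{0,1\}$ and a response $Y_i$. The target proportion for treatment 1 is $\rho\in(0,1)$, and
$$\xi_i=(T_i-\rho)/\sqrt{\rho(1-\rho)}.$$
We work under the null hypothesis of [2]: treatment does not affect the conditional distribution of the response. Thus the pairs $(X_i,Y_i)$ are independent and identically distributed, and the responses are independent of the assignments given all the covariates. Write $m(X)=\mathbb E[Y\mid X]$, and assume $\mathbb E[Y^2]<\infty$ and $\mathrm{Var}(Y\mid X)>0$.

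The analysis uses an exponential family with density $\exp[\{y\theta-b(\theta)\}/\phi+c(y,\phi)]$, whose natural parameter space is open. The dispersion $\phi$ is known, except in Section 4. Let $\mathcal M$ be the open interval of means and $V=b''\circ(b')^{-1}$ the variance function. We assume that $m(X)\in\mathcal M$ and that $Y$ lies in the closure of $\mathcal M$.

The inverse link $h$ is a twice continuously differentiable map from an open interval $\Omega$ onto $\mathcal M$, with $h'>0$. The natural parameter is $\theta=\gamma(\eta)$, so that $\gamma'=h'/V(h)$. The log-likelihood, score, expected information and observed information of one observation are
$$\ell(y,\eta)=\frac{y\gamma(\eta)-b(\gamma(\eta))}{\phi},\qquad \psi(y,\eta)=\frac{\gamma'(\eta)\{y-h(\eta)\}}{\phi},$$
$$I(\eta)=\frac{\gamma'(\eta)h'(\eta)}{\phi},\qquad J(y,\eta)=I(\eta)-\frac{\gamma''(\eta)\{y-h(\eta)\}}{\phi}.$$

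### 2.2 Working Model and Test Statistics

Let $W=W(X)$ be a bounded vector with first coordinate 1 and with $\mathbb E[WW^\top]$ nonsingular. The working model, which need not be correct, is
$$\mathbb E[Y\mid T,W]=h(a^\top W+\delta T).\tag{1}$$
We consider four model-based statistics for $H_0:\delta=0$:

- $S_W$, the Wald statistic with the expected information, as in [2];
- $S_O$, the Wald statistic with the observed information;
- $S_L$, the signed square root of the likelihood ratio statistic;
- $S_R$, Rao's score statistic with the expected information, in signed form.

Each test rejects when $|S|>z_{1-\alpha/2}$. If $S\xrightarrow{D}N(0,v)$, its asymptotic size is $2\Phi(-z_{1-\alpha/2}/\sqrt v)$. The test is conservative, valid or anti-conservative according as $v<1$, $v=1$ or $v>1$.

### 2.3 Main Results

The first two conditions concern the design, and the third concerns the fit.

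**Condition (A).** For every integrable $u(X)$, $n^{-1}\sum_i\xi_iu(X_i)\xrightarrow{P}0$.

**Condition (B).** For every $u(X)$ with mean zero and finite variance, $n^{-1/2}\sum_i\xi_iu(X_i)\xrightarrow{D}N(0,\sigma^2(u))$ for some $\sigma^2(u)\ge0$.

**Condition (C).** There is a vector $a^*$ such that $\eta^*=a^{*\top}W$ stays in a compact subset of $\Omega$ and
$$\mathbb E[\psi(Y,\eta^*)W]=0.\tag{2}$$
The matrix $H=\mathbb E[J(Y,\eta^*)WW^\top]$ is positive definite. The maximum likelihood estimates in (1), with and without $T$, converge in probability to $(a^*,0)$ and $a^*$.

Lemma 2 gives sufficient conditions for (C). Following the idea of the imbalance parameter in Bugni et al. [10], we say that a design has *index at most $\tau$* if $\sigma^2(u)\le\tau\mathbb E[u^2]$ for all $u$ in (B). It has *index exactly $\tau$* if equality always holds.

**Remark 1.** If $X$ takes finitely many values and the within-stratum imbalances are bounded in probability, the index is 0. Complete randomization has index exactly 1. Stratified blocks based on only part of $X$ give $\sigma^2(u)=\mathbb E[\mathrm{Var}(u\mid\text{stratum})]$, so the index is at most 1. The same bound holds for the designs in Theorem 2.1(iv) of Zhang [11].

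Biased-coin minimization with equal allocation and the squared imbalance measure satisfies (A) and (B) [12, 13]. Numerical evidence shows that its index can exceed 1 [14].

Define $f(X)=\psi(m(X),\eta^*)$, which has mean zero by (2), and
$$\bar I=\mathbb E[I(\eta^*)],\qquad \bar J=\mathbb E[J(Y,\eta^*)],\qquad M=\frac{\mathbb E[\gamma'(\eta^*)^2\,\mathrm{Var}(Y\mid X)]}{\phi^2}+\sigma^2(f).$$

**Theorem 1.** *Under Conditions (A)–(C) and the null hypothesis, the four statistics are asymptotically normal with mean zero and variances*
$$v_W=\frac{M\bar I}{\bar J^2},\qquad v_O=v_L=\frac{M}{\bar J},\qquad v_R=\frac{M}{\bar I}.$$

**Remark 2.** If $W=1$ and $\rho=1/2$, then $h(\eta^*)=\mathbb E[Y]$ and $\bar I=\bar J$. All four variances equal $\{\mathbb E[\mathrm{Var}(Y\mid X)]+\sigma_h^2\}/\{\phi V(\mathbb E[Y])\}$, where $\sigma_h^2=\sigma^2(m-\mathbb E[Y])$. In this case the proof uses (A) only for $u=1$ and $u=m$, and (B) only for $u=f$. These follow from the conditions of [2], so Theorems 1–4 of that paper are special cases.

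We now ask when $v\le1$ can be guaranteed. Fix the family and the link. A *scenario* consists of a distribution of $(X,Y)$ with $\mathrm{Var}(Y\mid X)=\phi V(m(X))$, a design and a choice of $W$, together satisfying (A)–(C). The variance requirement holds whenever $Y$ given $X$ belongs to the family, and it is automatic for binary responses. Put
$$V_\tau(m)=V(m)+\tau m^2/\phi,$$
and attach to each test a positive function $g$ on $\Omega$:
$$g_W=\frac{(h')^2}{V(h)},\qquad g_O=g_L=h',\qquad g_R=V(h).$$

**Theorem 2.** *Fix $\tau\in[0,1]$ and one of the four tests, with its function $g$. The following are equivalent.*

*(i) The asymptotic size is at most $\alpha$ in every scenario whose design has index at most $\tau$.*

*(ii) The asymptotic size is at most $\alpha$ in those scenarios of (i) in which $X=(Z_1,Z_2)$ takes at most three values, $m(X)=h(\mu+\beta_1Z_1+\beta_2Z_2)$, and $W$ is $1$ or $(1,Z_1)^\top$.*

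*(iii) $V_\tau$ is concave on $\mathcal M$, and $\log g$ is a polynomial of degree at most two on $\Omega$.*

*If $\log g$ is not such a polynomial, there is a three-point covariate distribution on which, under every design satisfying (A) and (B), the test that omits $Z_2$ is anti-conservative for some $(\mu,\beta_1,\beta_2)$ and conservative for others.*

The theorem rests on three identities, proved in the Appendix. With $\pi=h(\eta^*)$ and $m=m(X)$,
$$\begin{aligned}M-\bar I&=\mathbb E[f\,(\log g_R)'(\eta^*)]+\mathcal R,\\ M-\bar J&=\mathbb E[f\,(\log g_L)'(\eta^*)]+\mathcal R,\\ M+\bar I-2\bar J&=\mathbb E[f\,(\log g_W)'(\eta^*)]+\mathcal R,\end{aligned}\tag{3}$$
where
$$\mathcal R=\phi^{-1}\mathbb E\big[\gamma'(\eta^*)^2\{V(m)-V(\pi)-V'(\pi)(m-\pi)\}\big]+\sigma^2(f).$$
Without adjustment, $\eta^*$ is constant and the first term on each right-hand side vanishes. For general $W$, equation (2) only guarantees that $f$ is orthogonal to affine functions of $\eta^*$. This is the source of the condition on the link.

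The next theorem measures the failure when (iii) does not hold. Let $K\subseteq\Omega$ be an interval of positive length. Let $\kappa(\tau,K)$ be the supremum of $v$ over all scenarios with $\eta^*\in K$ and index at most $\tau$. Put $M_\tau(m,\eta)=\gamma'(\eta)^2V(m)/\phi+\tau\psi(m,\eta)^2$, and define on $\mathcal M\times K$
$$\Delta_\kappa=\begin{cases}M_\tau-\kappa J&\text{for }S_O\text{ and }S_L,\\ M_\tau-\kappa I&\text{for }S_R,\\ M_\tau/r+rI-2\sqrt\kappa\,J&\text{for }S_W.\end{cases}$$

**Theorem 3.** *Suppose that $J>0$ on $\mathcal M\times\Omega$, and let $\tau\in[0,1]$. Then $\kappa(\tau,K)$ is the infimum of the numbers $\kappa>0$ for which there are constants $c_0,c_1$ (and $r>0$ for $S_W$) with*
$$\Delta_\kappa(m,\eta)\le(c_0+c_1\eta)\,\psi(m,\eta)\quad\text{for all }m\in\mathcal M,\ \eta\in K.\tag{4}$$
*The infimum of the empty set is $\infty$. The supremum is unchanged if the true model is required to be a generalized linear model in two discrete covariates.*

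The assumption $J>0$ holds for every canonical link and for the probit and complementary log-log links. Each $v$ is proportional to $M$, so a design of index at most $\tau>1$ has $v\le\tau\,\kappa(1,K)$.

## 3 Test Size under Some Commonly Used Models

Under a canonical link $\bar I=\bar J$, so the four tests have the same asymptotic size.

**Corollary 1.** *Under a canonical link, statement (i) of Theorem 2 holds with $\tau=0$ if and only if the family is normal or Poisson, up to an affine transformation of $Y$. It never holds with $\tau>0$.*

### 3.1 Logistic Regression

Corollary 1 excludes logistic regression. Its worst case can be found exactly.

**Theorem 4.** *Let $Y$ be binary and $h(\eta)=e^\eta/(1+e^\eta)$.*

*(i) For every $L>0$,*
$$\kappa(0,[-L,L])=\inf_{c\ge0}\ \max_{0\le x\le L}\frac{(1-cx)_+^2/4+cx\,h(-x)}{h(x)h(-x)},$$
$$\kappa(1,[-L,L])=\max_{0\le x\le L}\frac{L\,h(x)+x\,h(-L)}{L\,h(-x)+x\,h(L)}.$$

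*(ii) For every $\tau\in[0,1]$, $\kappa(\tau,[-L,L])\sim L/\log L$ as $L\to\infty$.*

*(iii) For every large $L$, there are independent covariates $Z_1$ and $Z_2$, with four and two values, and a true model $m(X)=h(\beta_1Z_1+\beta_2Z_2)$ with the following property. The working model that omits $Z_2$ has $|\eta^*|\le L$, and*
$$v\ge(1-o(1))\,L/\log L$$
*uniformly over all designs satisfying (A) and (B).*

Thus the supremum of the asymptotic size is one under stratified permuted blocks, under minimization and under complete randomization. In the same examples, the test under stratified blocks is valid if both covariates are included and conservative if both are omitted.

### 3.2 Other Binary Regressions

**Corollary 2.** *Let the family be Bernoulli, $\Omega=\mathbb R$ and $\tau\in[0,1]$. Up to an affine change of $\eta$, each test satisfies statement (i) of Theorem 2 for exactly one link:*

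| Test | Inverse link $h(\eta)$ |
|---|---|
| $S_W$ | $\sin^2\{\pi\Phi(\eta)/2\}$ |
| $S_O$, $S_L$ | $\Phi(\eta)$ |
| $S_R$ | $\{1+\mathrm{sgn}(\eta)\sqrt{1-e^{-\eta^2}}\}/2$ |

The last function is, after rescaling, Pólya's approximation to $\Phi$. For the probit link, (3) gives
$$v_O=v_L=1-\frac{\mathbb E[f^2]-\sigma^2(f)}{\bar J}$$
for every true model and every design. These two probit tests are therefore valid under complete randomization and never anti-conservative under stratified randomization. The underlying probit identity $\psi^2-J=-\eta\psi$ is familiar in econometrics, where it makes one component of the information matrix test redundant; see [15] for that test. The guarantee does not extend to the probit Wald test computed from the expected information.

For the complementary log-log link, take $S_L$ and $\tau=1$, and let $m\to0$ in (4). This gives $e^\eta-\kappa\le-c_0-c_1\eta$, which cannot hold on $\mathbb R$. The worst-case size is again one.

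### 3.3 Poisson Regression, Linear Regression and the Exponential Model

For Poisson regression with the log link, and for linear regression with known variance, (3) gives $v=1+\sigma^2(f)/\bar J$. The tests are valid for every $W$ when the index is 0. They are anti-conservative whenever $\sigma^2(f)>0$.

For the exponential model, $V(m)=m^2$ is strictly convex. No link satisfies Theorem 2 when $\phi$ is held fixed.

## 4 General Results with Unknown Dispersion

Suppose that $\phi$ is replaced in all four statistics by the Pearson estimate
$$\hat\phi=n^{-1}\sum_i\{Y_i-h(\hat\eta_i)\}^2/V(h(\hat\eta_i)),$$
where $\hat\eta_i$ is the fitted linear predictor. We now drop the requirement $\mathrm{Var}(Y\mid X)=\phi V(m(X))$ and allow every response distribution of Section 2.1.

**Theorem 5.** *Consider all such distributions, all $W$ and all designs of index at most 1, subject to (A)–(C).*

*(i) The score test always has asymptotic size at most $\alpha$ if and only if $(h')^2/V(h)$ is constant.*

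*(ii) Each of the other three tests has this property if and only if, in addition, $\log V(h)$ is a polynomial of degree at most two.*

*In these cases the test is valid under complete randomization.*

Linear regression satisfies both conditions, in agreement with [7]. So does gamma regression with the log link, which gives a remedy for the exponential model. Quasi-Poisson regression with the log link fails the first condition.

## 5 Adjusted Test

Any model can be repaired by estimating $M$ directly, as in [2, 4–6]. Let $\hat\psi_i$ be the fitted scores of the model without $T$. By the proof of Theorem 1,
$$S_{adj}=\frac{\sum_i\xi_i\hat\psi_i}{\sqrt{n\hat M}}\xrightarrow{D}N(0,1)$$
whenever $\hat M\xrightarrow{P}M$. Under complete randomization one can take the sample variance of the $\hat\psi_i$. Under stratified blocks one can take their pooled within-stratum variance. Theorems 2 and 5 identify the models that keep their level without this step.

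## 6 Numerical Studies

Table 1 evaluates the formulas in Theorem 4(i). The entries are limits as $n\to\infty$, and no simulation is involved.

**Table 1.** Worst-case variance and asymptotic size for partially adjusted logistic regression at nominal level 5%.

| Range of $h(\eta^*)$ | $\kappa$, $\tau=0$ | Size (%) | $\kappa$, $\tau=1$ | Size (%) |
|---|---|---|---|---|
| [0.2, 0.8] | 1.00 | 5.0 | 1.05 | 5.5 |
| [0.1, 0.9] | 1.01 | 5.1 | 1.14 | 6.7 |
| [0.05, 0.95] | 1.03 | 5.4 | 1.28 | 8.3 |
| [0.01, 0.99] | 1.17 | 7.0 | 1.63 | 12.5 |
| [0.001, 0.999] | 1.44 | 10.2 | 2.16 | 18.2 |

The inflation is small when all fitted probabilities are moderate, which is consistent with the robustness reported in [4]. It can be substantial when some patients have very low or very high fitted risk.

## 7 Conclusions

Once the working model contains covariates, the link function affects the size of the test for treatment effect. We have given necessary and sufficient conditions for size control, with known or estimated dispersion. For concave log-likelihoods with known dispersion, we have also found the exact worst case.

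The results concern large samples and the hypothesis of no effect on the conditional response distribution. They do not cover a zero average of heterogeneous effects, or confidence intervals for a nonzero effect. For minimization, Theorem 1, the last assertion of Theorem 2 and Theorem 4(iii) apply as stated. The positive guarantees require a bound on its index, which we have not determined.

## Appendix: Proofs

We begin with two lemmas.

**Lemma 1.** *Assume (A), and let $G=u_0(X)+u_1(X)Y$ with $u_0,u_1$ bounded. Then $n^{-1}\sum\xi_iG_i\xrightarrow{P}0$ and $n^{-1}\sum\xi_i^2G_i\xrightarrow{P}\mathbb E[G]$. If (B) and (C) also hold, then*
$$n^{-1/2}\sum\xi_i\psi(Y_i,\eta_i^*)\xrightarrow{D}N(0,M).$$

*Proof.* Let $\mathcal G_n$ be generated by all covariates and assignments. Apply (A) to $\mathbb E[G\mid X]$. The remainders $\xi_i(G_i-\mathbb E[G_i\mid X_i])$ are independent and centered given $\mathcal G_n$, so their average has variance $O(1/n)$. This proves the first limit. The second follows from the law of large numbers and the identity $\xi_i^2=1+\xi_i(1-2\rho)/\sqrt{\rho(1-\rho)}$.

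For the last assertion we argue as in Lemma 1 of [2]. Write $\psi(Y_i,\eta^*_i)=e_i+f(X_i)$. Given $\mathcal G_n$, the variables $\xi_ie_i$ are independent and centered. Their average conditional variance tends to $\mathbb E[e^2]$, by (A) and the identity for $\xi_i^2$. The conditional Lindeberg condition holds in probability, because $\xi_i$ is bounded and $\mathbb E[e^2]<\infty$.

Hence the conditional characteristic function of $n^{-1/2}\sum\xi_ie_i$ converges in probability to that of $N(0,\mathbb E[e^2])$. The sum $n^{-1/2}\sum\xi_if(X_i)$ is $\mathcal G_n$-measurable. Bounded convergence and (B) give a normal limit with variance $\mathbb E[e^2]+\sigma^2(f)=M$. ∎

**Lemma 2.** *Assume (A). Suppose that $a^*$ satisfies (2) and that $\eta^*$ stays in a compact subset of $\Omega$. Then (C) holds in each of the following cases:*

*(a) $W=1$;*

*(b) $J>0$ on $\mathcal M\times\Omega$;*

*(c) $X$ takes finitely many values and $m$ is sufficiently close to $h(\eta^*)$, with $a^*$, $W$ and the distribution of $X$ held fixed.*

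*Proof.* (a) The fitted means are sample means, which converge to $\mathbb E[Y]$ by Lemma 1. Also $H=I(\eta^*)>0$.

(b) Clearly $H$ is positive definite. Since $J\ge0$ for $y$ in the closure of $\mathcal M$, the log-likelihood is concave. Let $Q(a)=\mathbb E[\ell(Y,a^\top W)]$, and let $\mathbf e_1$ be the first unit vector. By Lemma 1, the average log-likelihood converges in probability, at each point near $(a^*,0)$, to
$$(1-\rho)Q(a)+\rho\,Q(a+\delta \mathbf e_1).$$
This limit is strictly concave and is stationary at $(a^*,0)$. Pointwise convergence in probability of concave functions to a limit with a unique maximizer implies convergence of the maximizers [16, Appendix II]. The model without $T$ is handled in the same way.

(c) The average log-likelihood is
$$\sum_{x,t}p_{xt}\,\ell(y_{xt},a^\top W(x)+\delta t),$$
where $p_{xt}$ and $y_{xt}$ are the proportion and mean response in the cell $\{X=x,T=t\}$. Let $p^0$ be the limit of $p$, and put $y^0_{xt}=h(a^{*\top}W(x))$. At $(p^0,y^0)$, every term is maximized by $(a^*,0)$. This point is therefore the unique maximizer, and the Hessian there is negative definite.

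Because the natural parameter space is open, $\ell(y,\eta)$ is bounded above and tends to $-\infty$ at the ends of $\Omega$, uniformly for $y$ in compact subsets of $\mathcal M$. So, for $(p,y)$ near $(p^0,y^0)$, maximizers exist and lie in a fixed compact set. After shrinking this neighborhood, they lie in a ball about $(a^*,0)$ on which the Hessian is negative definite. The maximizer is then unique, is continuous in $(p,y)$, and is the only stationary point in the ball.

Suppose that $(p^0,m)$ is in this neighborhood. By (2), its maximizer is $(a^*,0)$, and $H$ is positive definite. The observed $(p,y)$ converges to $(p^0,m)$ by Lemma 1, which gives consistency. The same argument applies without $T$. ∎

**Proof of Theorem 1.** Reparametrize the linear predictor as $\vartheta^\top U_i$, where $U_i=(W_i^\top,\xi_i)^\top$. This leaves all four statistics unchanged. Let $\vartheta^*=(a^{*\top},0)^\top$.

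The function $J$ is affine in $y$, with coefficients that are uniformly continuous on compact subsets of $\Omega$. By Lemma 1, uniformly over any neighborhoods shrinking to $\vartheta^*$,
$$\frac1n\sum J(Y_i,\vartheta^\top U_i)U_iU_i^\top\xrightarrow{P}\begin{pmatrix}H&0\\0&\bar J\end{pmatrix}.\tag{5}$$
The average expected information likewise has a nonsingular block diagonal limit, with last entry $\bar I$.

Put $R_1=n^{-1/2}\sum\psi(Y_i,\eta^*_i)W_i$ and $R_2=n^{-1/2}\sum\psi(Y_i,\eta_i^*)\xi_i$. By (2), $R_1$ is a normalized sum of independent and identically distributed centered vectors, so $R_1=O_P(1)$. By Lemma 1, $R_2\xrightarrow{D}N(0,M)$, and $M>0$.

Let $\hat\vartheta$ be the unrestricted estimate and $\tilde a$ the estimate without $T$. Expanding the likelihood equations and using (5),
$$\sqrt n(\hat\vartheta-\vartheta^*)=\begin{pmatrix}H^{-1}R_1\\R_2/\bar J\end{pmatrix}+o_P(1),\qquad\sqrt n(\tilde a-a^*)=H^{-1}R_1+o_P(1).$$
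Therefore $S_W=R_2\sqrt{\bar I}/\bar J+o_P(1)$ and $S_O=R_2/\sqrt{\bar J}+o_P(1)$.

Twice the gain in log-likelihood over $\vartheta^*$ is $R_1^\top H^{-1}R_1+R_2^2/\bar J+o_P(1)$ with $T$, and $R_1^\top H^{-1}R_1+o_P(1)$ without it. Hence $S_L=R_2/\sqrt{\bar J}+o_P(1)$.

Finally, the off-diagonal block in (5) is zero, so the normalized treatment score at $(\tilde a,0)$ is $R_2+o_P(1)$. Thus $S_R=R_2/\sqrt{\bar I}+o_P(1)$. ∎

The next two proofs use a design $\mathcal D_\tau$ of index exactly $\tau$, for $X$ with finitely many values. Select each patient independently with probability $\tau$, and assign the selected patients by complete randomization. Assign the others by a rule that keeps their sum of $\xi_i$ bounded within each stratum. The central limit theorem gives (A) and (B), with $\sigma^2(u)=\tau\mathbb E[u^2]$.

**Proof of Theorem 2.** We first verify (3). In any scenario,
$$M=\mathbb E[\gamma'^2V(m)]/\phi+\sigma^2(f),\qquad\bar I=\mathbb E[\gamma'^2V(\pi)]/\phi.$$
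Since $\gamma'V'(h)=(\log V(h))'$, subtraction gives the first line of (3). The definition of $J$ gives
$$\bar I-\bar J=\mathbb E[f\,(\log\gamma')'(\eta^*)].\tag{6}$$
Adding (6) once or twice gives the other two lines, because $g_L=\gamma'g_R$ and $g_W=\gamma'^2g_R$. If the index is at most $\tau$, then
$$\mathcal R\le\phi^{-1}\mathbb E\big[\gamma'^2\{V_\tau(m)-V_\tau(\pi)-V_\tau'(\pi)(m-\pi)\}\big],\tag{7}$$
with equality if the index is exactly $\tau$.

*(iii) implies (i).* By (2), $\mathbb E[f]=\mathbb E[f\eta^*]=0$. Since $(\log g)'$ is affine, the first term in the relevant line of (3) vanishes. Concavity and (7) give $\mathcal R\le0$. This yields $M\le\bar I$ for $S_R$, and $M\le\bar J$ for $S_O$ and $S_L$. For $S_W$ it yields $\sqrt{M\bar I}\le(M+\bar I)/2\le\bar J$. In each case $v\le1$.

That (i) implies (ii) is immediate.

*(ii) implies (iii).* Suppose first that $q=(\log g)'$ is not affine. Then three points $(\eta_k,q(\eta_k))$ are not collinear. Let $Z_1$ be uniform on $\{\eta_1,\eta_2,\eta_3\}$ and let $Z_2=\mathbf 1\{Z_1=\eta_2\}$. There is a function $u(Z_1)$ with
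$$\mathbb E[u]=\mathbb E[uZ_1]=0,\qquad\mathbb E[u\,q(Z_1)]=1.$$
For small $|\varepsilon|$, set
$$m(X)=h(Z_1)+\varepsilon\phi\,u(Z_1)/\gamma'(Z_1).\tag{8}$$
This has the form $h(\mu+\beta_1Z_1+\beta_2Z_2)$, because $1,Z_1,Z_2$ span all functions on the three points. With $W=(1,Z_1)^\top$, equation (2) holds for $\eta^*=Z_1$, and $f=\varepsilon u$. Lemma 2(c) gives (C).

Under any design satisfying (A) and (B), $\sigma^2(f)=\varepsilon^2\sigma^2(u)$, so $\mathcal R=O(\varepsilon^2)$. Moreover, $\bar I$ does not depend on $\varepsilon$, and both $M$ and $\bar J$ equal $\bar I+O(\varepsilon)$. Now use (3) and, for $S_W$, the identity
$$M\bar I-\bar J^2=\bar J(M+\bar I-2\bar J)+(M-\bar J)(\bar I-\bar J).$$
For the test under consideration we obtain
$$v=1+\varepsilon/\bar I+O(\varepsilon^2).$$
Both signs of $\varepsilon$ are allowed. This contradicts (ii) and proves the last assertion of the theorem.

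Suppose next that $V_\tau$ is not concave. By continuity, there are $m_0,m_1\in\mathcal M$ with
$$V_\tau(m_0)+V_\tau(m_1)>2V_\tau((m_0+m_1)/2).$$
Let $Z_1$ be uniform on $\{0,1\}$, and take $Z_2=0$, $m(X)=m_{Z_1}$, $W=1$ and the design $\mathcal D_\tau$. Lemma 2(a) gives (C). Here $\bar I=\bar J$, and equality in (7) gives $M-\bar I=\mathcal R>0$. All four variances exceed one, contradicting (ii). ∎

**Proof of Theorem 3.** Suppose that (4) holds. In any admissible scenario, evaluate it at $(m(X),\eta^*)$ and take expectations. The right side has mean zero, and $M\le\mathbb E[M_\tau(m(X),\eta^*)]$. Hence $v\le\kappa$, where for $S_W$ we use $2\sqrt{M\bar I}\le M/r+r\bar I$.

For the converse, let $\mathcal P$ be the convex set of finitely supported distributions $P$ on $\mathcal M\times K$ with $\int\psi\,dP=\int\eta\psi\,dP=0$. Each $P$ defines a scenario as follows. Let $(m,\eta)\sim P$, $X=(Z_1,Z_2)=(\eta,h^{-1}(m))$, and let the true mean be $h(Z_2)$. Use the design $\mathcal D_\tau$ and $W=(1,Z_1)^\top$, or $W=1$ if $Z_1$ is constant. By Lemma 2(b), (C) holds with $\eta^*=Z_1$, and
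$$M=\int M_\tau\,dP,\qquad\bar I=\int I\,dP,\qquad\bar J=\int J\,dP.$$
It suffices to derive (4) from the assumption that $v\le\kappa$ in all these scenarios.

We claim that
$$\int\Delta_\kappa\,dP\le0\quad\text{for all }P\in\mathcal P.\tag{9}$$
This is immediate except for $S_W$, where a single $r$ must serve for all $P$. The function $F_P(r)=M/r+r\bar I-2\sqrt\kappa\,\bar J$ is convex on $(0,\infty)$, and $\{F_P\le0\}$ is a nonempty compact interval. Suppose that two such intervals are disjoint, and take $r_0$ strictly between them. The two functions are positive at $r_0$ and have derivatives of opposite signs there. Some mixture $P\in\mathcal P$ then has $F_P'(r_0)=0$ and $F_P(r_0)>0$, so $\{F_P\le0\}$ is empty, a contradiction. The intervals thus meet pairwise and have a common point $r$. This proves (9).

Let $\mathcal C\subseteq\mathbb R^2\times\mathbb R$ be the convex cone generated by the vectors $((\psi,\eta\psi),\Delta_\kappa)$ for $(m,\eta)\in\mathcal M\times K$. At each $\eta$, $\psi$ takes both signs, so $\mathcal C$ projects onto all of $\mathbb R^2$. Define
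$$\Gamma(z)=\sup\{t:(z,t)\in\mathcal C\}.$$
By (9), $\Gamma(0)\le0$. If $(z,t)$ and $(-z,t')$ are in $\mathcal C$, then $t+t'\le0$, so $\Gamma$ is finite everywhere. It is also concave, and therefore has a supergradient $(c_0,c_1)$ at zero. Thus $\Gamma(z)\le c_0z_1+c_1z_2$ for all $z$. Applied to the generators of $\mathcal C$, this is (4). ∎

**Proof of Corollary 1.** Under the canonical link, $g=b''$ for every test. Suppose that Theorem 2(iii) holds, and write $\log b''(\theta)=k_0+k_1\theta+k_2\theta^2$. Concavity of $V_\tau$ implies concavity of $V$. Since $V'(b'(\theta))=k_1+2k_2\theta$, we have $k_2\le0$.

Suppose that $k_2<0$. Then $b''$ is bounded, so $b$ cannot tend to infinity at a finite endpoint, and the natural parameter space is $\mathbb R$. As $b''$ is integrable, $\mathcal M$ has finite length $D$, and the family is supported on its closure. The density at $\theta$ is then at least $e^{-D|\theta|/\phi}$ times the density at 0. Comparing variances gives $b''(\theta)\ge e^{-D|\theta|/\phi}b''(0)$, which contradicts $k_2<0$.

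Hence $k_2=0$. The family is normal if $k_1=0$ and is an affine image of the Poisson family otherwise. For these families $V$ and $\log b''$ are affine, so Theorem 2(iii) holds exactly when $\tau=0$. ∎

**Proof of Theorem 4.** (i) Inequality (4) reads
$$m(1-m)+\tau\{m-h(\eta)\}^2-\kappa h'(\eta)\le(c_0+c_1\eta)\{m-h(\eta)\},$$
and it extends to $m\in[0,1]$ by continuity. The substitution $(m,\eta)\mapsto(1-m,-\eta)$ only changes the sign of $c_0$. By averaging, we may take $c_0=0$ and consider only $\eta=-x\le0$. With $c=-c_1$ and $\pi=h(-x)$, the condition becomes
$$\max_{0\le m\le1}\{m(1-m)+\tau(m-\pi)^2-cx(m-\pi)\}\le\kappa\pi(1-\pi),\qquad0\le x\le L.$$

For $\tau=0$, the left side is a convex function of $cx$ that is minimized at $cx=1-2\pi\ge0$. We may therefore take $c\ge0$. The left side then equals $(1-cx)_+^2/4+cx\pi$, which gives the first formula.

For $\tau=1$, the expression in braces is affine in $m$. Checking $m=1$ and $m=0$ gives
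$$h(x)-\kappa h(-x)\le cx\le\kappa h(x)-h(-x).$$
At $x=0$ this requires $\kappa\ge1$. The right side is then concave on $[0,L]$ and nonnegative at zero, so its ratio to $x$ is nonincreasing. The largest admissible $c$ is thus $\{\kappa h(L)-h(-L)\}/L$. Substituting it in the left inequality gives the second formula.

(iii) Put $x=\log L$, $s=\tfrac12\log x$ and $\varepsilon=h(-s)$. Then $\varepsilon\to0$ and $x\varepsilon\to\infty$. Let $Z_1$ be symmetric on $\{\pm x,\pm L\}$ with $P(|Z_1|=x)=p$, where $p$ is chosen below. Let $Z_2$ be an independent uniform sign, and set
$$m(X)=h\{2Z_1+(2x-s)Z_2\}.$$
The function $F(z)=\mathbb E[Y\mid Z_1=z]$ satisfies
$$F(-z)=1-F(z),\qquad F(-x)\sim\varepsilon/2,\qquad F(-L)\le L^2e^{-2L}.$$

We choose $p$ so that $\eta^*=Z_1$ solves (2). The intercept equation holds by symmetry. The slope equation is
$$p\,x\{F(-x)-h(-x)\}=(1-p)L\{h(-L)-F(-L)\}.$$
Here $h(-x)=1/(L+1)=o(\varepsilon)$ and $F(-L)=o(h(-L))$. Both braces are therefore positive for large $L$, so there is a solution $p\in(0,1)$, and
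$$(1-p)h(-L)\sim px\varepsilon/(2L).$$
Lemma 2(b) gives (C). Since $x\varepsilon\to\infty$,
$$\bar J=p\,h'(x)+(1-p)h'(L)\le\frac pL+(1-p)h(-L)\sim\frac{px\varepsilon}{2L}.$$

The strata $(-x,1)$ and $(x,-1)$ have total probability $p/2$ and means $\varepsilon$ and $1-\varepsilon$. Under every design, therefore,
$$M\ge\mathbb E[m(1-m)]\ge p\,\varepsilon(1-\varepsilon)/2.$$
Hence $M/\bar J\ge(1-o(1))L/\log L$.

(ii) Part (iii), applied to a design of index 0, gives the lower bound. For the upper bound it suffices to take $\tau=1$. In the second formula of (i), the numerator is at most $L\{1+h(-L)\}$. The denominator is at least
$$\min_{x\ge0}\{Le^{-x}/2+x\,h(L)\}=(1+o(1))\log L.$$
This proves (ii). ∎

**Proof of Corollary 2.** The function $V_\tau(m)=m-(1-\tau)m^2$ is concave, so only the condition on $g$ remains.

For $S_O$ and $S_L$, the function $g=h'$ has integral 1 over $\mathbb R$. It is the exponential of a polynomial of degree at most two exactly when it is a normal density.

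For $S_W$, $\sqrt g=(2\arcsin\sqrt h)'$ has integral $\pi$. The condition therefore says that $2\arcsin\sqrt h=\pi\Phi$, after an affine change of $\eta$.

For $S_R$, $g=h(1-h)$ has maximum $1/4$ and vanishes at $\pm\infty$. The condition says that $h(1-h)=e^{-\eta^2}/4$, after an affine change of $\eta$. The increasing solution is the one in the table. It equals $\tfrac12+\tfrac\eta2\{(1-e^{-\eta^2})/\eta^2\}^{1/2}$, so it is smooth with positive derivative. ∎

**Proof of Theorem 5.** By (C) and the law of large numbers,
$$\hat\phi\xrightarrow{P}\phi^*=\mathbb E\big[\{Y-h(\eta^*)\}^2/V(h(\eta^*))\big]>0.$$
Each statistic is proportional to $\phi^{-1/2}$, so Theorem 1 applies with $\phi=\phi^*$. Put $\zeta=\{Y-h(\eta^*)\}^2/\{\phi^*V(h(\eta^*))\}$, so that $\mathbb E[\zeta]=1$. For a design of index at most 1,
$$M\le\mathbb E[\psi(Y,\eta^*)^2]=\mathbb E[I(\eta^*)\zeta],$$
with equality under complete randomization.

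Suppose that $(h')^2/V(h)=\phi I$ is not constant, and choose $\eta_0,\eta_1$ with $I(\eta_1)>I(\eta_0)$. Let $X$ be uniform on $\{0,1\}$, with $W=(1,X)^\top$ and $m(X)=h(\eta_X)$. Choose two-point response distributions in $\mathcal M$ for which $\mathrm{Var}(Y\mid X)/V(m(X))$ is larger at $X=1$. Lemma 2(c) gives (C). Here $f=0$ and $\bar J=\bar I$, while $M=\mathbb E[I(\eta^*)\zeta]>\bar I$. All four tests are anti-conservative.

Suppose now that $I$ is constant. Then $M\le\bar I$, so
$$v_R\le1,\qquad v_O=v_L\le\bar I/\bar J,\qquad v_W\le(\bar I/\bar J)^2,$$
with equality throughout under complete randomization. This proves (i).

In this case $\gamma'$ is proportional to $V(h)^{-1/2}$. If $\log V(h)$ is a polynomial of degree at most two, (2) and (6) give $\bar I=\bar J$. Otherwise, use the means (8) with $q=(\log\gamma')'$, $\phi=1$ and a small $\varepsilon>0$. Then (6) gives $\bar I>\bar J$, whatever the value of $\phi^*$. Under complete randomization, $S_W$, $S_O$ and $S_L$ are therefore anti-conservative. This proves (ii). ∎
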